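\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Hgn}{\mathcal{H}_{g,n}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\renewcommand{\P}{\mathbb P}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\PH}{PH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\disc}{disc}

\title[Non-tautological cycles on hyperelliptic moduli]{Non-tautological algebraic cycles on moduli of pointed hyperelliptic curves}
\author{Claude}
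\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli space of smooth $n$-pointed hyperelliptic curves of genus $g\geq 3$ has non-tautological algebraic cohomology classes when $n\geq 4g+6$ and $g$ is odd, and when $n\geq 4g+8$ and $g$ is even. For odd $g$ the bound is optimal. The number of independent classes grows exponentially with $n$, and for even $g$ we find the exact rate.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the intersection theory of a moduli space is to decide whether every algebraic cycle is homologous to a tautological one. For the stack $\Mgn$ of smooth pointed curves, the first counterexample was a locus of bielliptic curves in $\mc{M}_{2,20}$, found by Graber and Pandharipande \cite{GP}. Van Zelm \cite{vZ} extended it to all $g\geq 2$ with $2g+n=24$. By the work of Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini \cite{ACC} and of Faro and Tamborini \cite{FT}, counterexamples are now known for all but finitely many pairs $(g,n)$ with $g\geq 2$.

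For the stack $\Hgn$ of smooth $n$-pointed hyperelliptic curves, the results in arbitrary genus go in the opposite direction. Scavia \cite{Scavia} proved that the cotangent classes $\psi_1,\dots,\psi_n$ form a basis of the rational Picard group. The tautological subring of the rational Chow ring is
\begin{equation}\label{taut}
R^{\bullet}(\Hgn)=\Q[\psi_1,\dots,\psi_n]/(\psi_1,\dots,\psi_n)^2
\end{equation}
for every $n$, by Tavakol \cite{Tavakol} and Canning and Larson \cite[Proposition 1.3]{CL}. Canning and Larson also showed that this is the whole Chow ring for $n\leq 2g+6$. In view of (\ref{taut}), the problem takes a very simple form: does $\Hgn$ contain a subvariety of codimension at least two whose cohomology class is not zero? In genus two, where $\mc{H}_{2,n}=\mc{M}_{2,n}$, this first happens for $n=20$, by \cite{GP} and a theorem of Petersen \cite{Petersen}. We know of no earlier example with $g\geq 3$. The results on $\Mgn$ do not provide one, since a non-tautological class may restrict to zero on the hyperelliptic locus.

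In this article we construct such subvarieties in every genus, and for odd $g$ we determine exactly for which $n$ they exist. The ground field is $\C$, and cohomology has rational coefficients unless stated otherwise. For a smooth stack $\mc{X}$, we write $\PH^j(\mc{X}):=W_jH^j(\mc{X})$ for the pure cohomology, and $\Alg^k(\mc{X})\subseteq \PH^{2k}(\mc{X})$ for the span of the classes of algebraic cycles of codimension $k$. Let
\[\mc{B}_{g,b}\subseteq \mc{H}_{g,2b}\]
be the locus of pointed curves $(C;p_1,\dots,p_b,p_1',\dots,p_b')$ admitting an involution $\sigma$, different from the hyperelliptic one and having a fixed point, such that $\sigma(p_k)=p_k'$ for all $k$. It is closed of codimension $g-1+b$, and it is defined over $\Q$.

\begin{thm}\label{main}
Let $g\geq 3$. Set $b_g:=2g+3$ if $g$ is odd, and $b_g:=2g+4$ if $g$ is even.
\begin{enumerate}[label=(\alph*)]
\item For every $n\geq 2b_g$, the pullback of $[\mc{B}_{g,b_g}]$ to $H^{\bullet}(\Hgn)$ is not tautological. It has codimension $3g+2$ if $g$ is odd, and $3g+3$ if $g$ is even.
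\item If $n\leq 4g+5$ or $j\leq 4g+5$, then every class in $\PH^j(\Hgn)$ is tautological.
\end{enumerate}
In particular, for odd $g$, all algebraic cohomology classes of $\Hgn$ are tautological if and only if $n\leq 4g+5$.
\end{thm}

For even $g\geq 4$ the theorem leaves two values undecided, namely $n=4g+6$ and $n=4g+7$. The same threshold governs the birational geometry of $\Hgn$: its coarse space is uniruled for $n\leq 4g+5$, has Kodaira dimension $4g+3$ for $n=4g+6$, and is of general type for larger $n$; see \cite{BM}, \cite{Schwarz} and the references there.

The ring (\ref{taut}) has dimension $n+1$. Our second theorem shows that, for large $n$, it is a very small part of the algebraic cohomology.

\begin{thm}\label{growth}
For every $g\geq 2$ there is a constant $c$ such that, for all large $n$,
\[n^{-c}\,(2\lfloor g/2\rfloor+1)^n\leq \dim \Alg^{\bullet}(\Hgn)\leq \dim \PH^{\bullet}(\Hgn)\leq n^c\,(g+1)^n.\]
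In particular, for even $g$, the algebraic cohomology and the whole pure cohomology have the same exponential growth rate $g+1$.
\end{thm}

We now outline the proofs. Near a stable curve made of two halves of genus $\lfloor g/2\rfloor$, the locus $\mc{B}_{g,b}$ is defined by the condition that the two halves be isomorphic. It therefore looks like the diagonal of $P\times P$, where $P$ parametrizes one half, and a square-integrable holomorphic form of top degree on $P$ detects its class. Degenerating to a diagonal is an idea of \cite{GP}, and detecting the diagonal by holomorphic forms is an idea of \cite{ACC}. Those papers take their forms from the theory of modular forms of genus one and two. Here the genus of the halves grows with $g$, and the sharp bound requires forms with very few marked points. We write them down in Section \ref{forms}, as products of four Vandermonde determinants and a correction term. In Section \ref{proofa} we use them to build compact cycles in $\Hgn$ which meet $\mc{B}_{g,b}$ non-trivially. For Theorem \ref{main}(b) we exchange the roles of the branch points and the marked points, following Terasoma \cite{Terasoma}. The bound $4g+5$ then comes from the hard Lefschetz theorem for the Jacobian of the curve branched at the marked points. Finally, we prove Theorem \ref{growth} by finding a large irreducible representation of a symmetric group in the span of the translates of $\mc{B}_{g,b}$.

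\section{Preliminaries on pointed hyperelliptic curves}\label{prelim}

We begin with two consequences of Deligne's mixed Hodge theory \cite{HodgeII}, \cite{HodgeIII}. The first is stated for varieties. It also applies to the stacks below, by passing to a finite Galois cover given by a level structure and taking invariants.

\begin{lemma}\label{gysin}
Let $X$ be a smooth variety and $U\subseteq X$ a dense open subvariety. The restriction $\PH^j(X)\to \PH^j(U)$ is surjective. If $X\setminus U$ is a union of smooth divisors $D_i$, its kernel is spanned by the Gysin images of the groups $\PH^{j-2}(D_i)$.
\end{lemma}

\begin{proof}
Both $\PH^j(X)$ and $\PH^j(U)$ are the image of the cohomology of a smooth compactification of $X$, which gives the surjectivity. For a single divisor, the description of the kernel follows from the Gysin sequence and the strictness of the weight filtration. In general one removes the divisors one at a time, and uses the surjectivity to extend pure classes from open subsets of the $D_i$.
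\end{proof}

\begin{lemma}\label{inner}
Let $P$ be a smooth quasi-projective variety of dimension $d$, and let $\phi,\phi'$ be square-integrable holomorphic $d$-forms on $P$. Then their classes lift to $H^d_c(P,\C)$. If $\kappa,\kappa'\in H_d(P,\C)$ are the Poincar\'e duals of any lifts, and $\Gamma_{\pi}\subseteq P\times P$ is the graph of an automorphism $\pi$ of $P$, then
\[\langle [\Gamma_{\pi}],\kappa\times\cl{\kappa'}\rangle=\pm\int_P\phi\wedge \pi^*\cl{\phi'},\]
with a sign depending only on $d$.
\end{lemma}

\begin{proof}
Let $\cl{P}$ be a smooth projective compactification with boundary $D$. A square-integrable holomorphic $d$-form extends holomorphically to $\cl{P}$. The restriction of its class to $D$ lies in $F^dH^d(D,\C)$, which is zero because $\dim D<d$. Hence the class comes from $H^d(\cl{P},D;\C)=H^d_c(P,\C)$.

Up to sign, the left hand side of the formula is the cup product pairing of a lift of $\phi$ with a lift of $\pi^*\cl{\phi'}$. The pairing of two compactly supported classes depends only on their images in $H^d(P,\C)$. We may therefore compute it with the lifts just constructed for the square-integrable forms $\phi$ and $\pi^*\phi'$. For these it is the integral over $\cl{P}$.
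\end{proof}

Let $\mc{C}^n$ be the $n$-th fibered power of the universal curve over $\Hg$, and let $\V$ be the local system on $\Hg$ with fibers $H^1(C)$. We have open substacks
\[\Hgn^{\circ}\subseteq \Hgn\subseteq \mc{C}^n,\]
where $\Hgn^{\circ}$ is the locus on which no marked point is a Weierstrass point and no two marked points are equal or conjugate. The group $\{\pm1\}^n$ acts on $\mc{C}^n$ and on $\Hgn^{\circ}$, its $k$-th factor applying the hyperelliptic involution to the $k$-th point. For $I\subseteq\{1,\dots,n\}$, let $\chi_I$ be the character given by the product of the coordinates in $I$. Whenever a group $\{\pm 1\}^n$ acts, we say that a class or a form is \emph{odd} if every factor acts on it by $-1$.

\begin{lemma}\label{leray}
\begin{enumerate}[label=(\alph*)]
\item We have $H^j(\mc{C}^m)^{\odd}=H^{j-m}(\Hg,\V^{\otimes m})$. This group vanishes if $j<m$ or if $m$ is odd.
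\item There is a decomposition of mixed Hodge structures
\[H^{\bullet}(\mc{C}^n)=\bigoplus_{I\cap J=\emptyset}\pr_I^*H^{\bullet}(\mc{C}^I)^{\odd}\cdot\prod_{k\in J}\psi_k,\]
in which each summand is isomorphic to a Tate twist of $H^{\bullet}(\mc{C}^I)^{\odd}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hyperelliptic involution acts by $-1$ on $H^1(C)$, and trivially on $H^0(C)$ and $H^2(C)$. The odd part of the Leray spectral sequence of $\mc{C}^m\to\Hg$ thus has a single row. When $m$ is odd, the hyperelliptic involution is a central element of the fundamental group of $\Hg$ acting by $-1$ on $\V^{\otimes m}$, so the row is zero. This proves (a). Since $1$ and $\psi$ restrict to a basis of $H^0(C)\oplus H^2(C)$, (b) is the Leray--Hirsch theorem for the $\chi_I$-eigenspace and the projection $\mc{C}^n\to\mc{C}^I$.
\end{proof}

For $a\geq 1$ and $b\geq 2$, let $P_{a,b}$ be the variety of tuples
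\[u=(f;\,z_1,\dots,z_b;\,y_1,\dots,y_b),\]
where $f=x^a+c_1x^{a-1}+\dots+c_a$ has distinct roots, the $z_k\in\C$ are distinct, $z_1=0$, $z_2=1$, and $y_k^2=f(z_k)\neq 0$. It is a finite \'etale cover of an open subset of an affine space, hence smooth of dimension $a+b-2$. The group $\{\pm1\}^b$ acts by changing the signs of the $y_k$. We denote the roots of $f$ by $x_1,\dots,x_a$.

\begin{lemma}\label{model}
For $n\geq 3$ there is an isomorphism $P_{2g+2,n-1}\cong \Hgn^{\circ}$, equivariant for the first $n-1$ factors of $\{\pm 1\}^n$.
\end{lemma}

\begin{proof}
Given $(C;p_1,\dots,p_n)$ in $\Hgn^{\circ}$, there is a unique map $x:C\to\P^1$ of degree two sending $p_1,p_2,p_n$ to $0,1,\infty$. Let $f$ be the monic polynomial whose roots are its branch points. There is then a unique function $y$ such that $y^2=f(x)$ and $y/x^{g+1}$ takes the value $1$ at $p_n$. Put $(z_k,y_k):=(x(p_k),y(p_k))$. This construction works in families and is clearly reversible.
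\end{proof}

We end this section by checking the dimension of $\mc{B}_{g,b}$. An involution of $C$ other than the hyperelliptic one induces an involution of $\P^1$, which we may take to be $x\mapsto -x$. The branch locus is invariant and has even cardinality, so it contains both of $0,\infty$ or neither. In the first case the equation is $y^2=xh(x^2)$, and the lifts of $x\mapsto -x$ have order four. Hence $C$ has equation $y^2=h(x^2)$ with $\deg h=g+1$, and depends on $g$ moduli. The automorphism group scheme of the universal curve is finite over $\Hg$. It follows that $\mc{B}_{g,b}$ is closed, of pure dimension $g+b$ and codimension $g-1+b$.

\section{Square-integrable forms}\label{forms}

From now on $g\geq 2$, and we set
\[a:=g+1,\qquad \gamma:=\lfloor g/2\rfloor,\qquad b_2:=10.\]
Thus $a$ is $2\gamma+1$ or $2\gamma+2$, and the curves $y^2=f(x)$ with $\deg f=a$ have genus $\gamma$. In this section we construct square-integrable forms of top degree on $P_{a,b}$. We use the following standard criterion for integrals of Selberg type.

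\begin{lemma}\label{selberg}
Let $N\geq 3$, and let $e_{ij}$, for $1\leq i<j\leq N$, be real numbers. For $S\subseteq\{1,\dots,N\}$ put
\[\delta(S):=|S|-1+\sum_{i<j,\ i,j\in S}e_{ij}.\]
Assume that $\delta(\{1,\dots,N\})=0$, and that $\delta(S)>0$ whenever $2\leq |S|<N$. Then $\prod_{i<j}|w_i-w_j|^{2e_{ij}}$ is integrable over the subspace $w_1=0$, $w_2=1$ of $\C^N$.
\end{lemma}

\begin{proof}
By the first assumption, the product of this function with the Lebesgue measure on $\C^N$ modulo translations is invariant under scaling. It therefore defines a measure on the space $\mc{M}_{0,N+1}$ of configurations in $\C$ modulo affine transformations, which may be computed on any slice $w_i=0$, $w_j=1$.

The boundary divisors of $\cl{\mc{M}}_{0,N+1}$ are indexed by the subsets $S$ with $2\leq|S|<N$. Near a boundary point, choose a slice given by two indices which do not lie in a common colliding subset. Let $\tau_S$ be the usual local equations of the divisors through the point, so that $\tau_S$ is the relative size of the cluster $S$. Then $w_i-w_j$ is a unit times $\prod_{S\ni i,j}\tau_S$, and the holomorphic volume form of the slice vanishes to order $|S|-2$ along $\tau_S=0$. Our measure thus has density $\prod_S|\tau_S|^{2\delta(S)-2}$, up to a bounded factor. It is locally integrable by the second assumption, and $\cl{\mc{M}}_{0,N+1}$ is compact.
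\end{proof}

For a set of indices $K$, let $\Delta_K:=\prod_{k<l,\ k,l\in K}(z_k-z_l)$. We define a polynomial $G$ in $z_1,\dots,z_{b_g}$ as follows. If $g=2$, let $G:=1$. If $g\geq 3$, then $b_g=4\gamma+5$ for odd $g$ and $b_g=4\gamma+4$ for even $g$. Divide $\{1,\dots,4\gamma\}$ into four blocks $K_1,\dots,K_4$ of size $\gamma$, and let
\[
G:=\Delta_{K_1}\Delta_{K_2}\Delta_{K_3}\Delta_{K_4}\cdot
\begin{cases}
(z_{4\gamma+1}-z_{4\gamma+2})^{\gamma-1}(z_{4\gamma+3}-z_{4\gamma+4})^{\gamma-1} & \text{if $g$ is odd,}\\
(z_{4\gamma+1}-z_{4\gamma+2})^{\gamma-2} & \text{if $g$ is even.}
\end{cases}
\]
The use of a product of Vandermonde determinants to force vanishing along large clusters is familiar from parafermionic quantum Hall states; see \cite{CGT}. On $P_{a,b}$ we have the odd form of top degree
\[\omega_b:=\frac{dc_1\wedge\dots\wedge dc_a\wedge dz_3\wedge\dots\wedge dz_b}{y_1\cdots y_b}.\]

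\begin{prop}\label{l2}
The form $G\,\omega_{b_g}$ on $P_{a,b_g}$ is square-integrable.
\end{prop}

\begin{proof}
Write $b=b_g$. After ordering the roots of $f$, we have $dc_1\wedge\dots\wedge dc_a=\pm\prod_{i<j}(x_i-x_j)\,dx_1\wedge\dots\wedge dx_a$ and $|y_k|^2=\prod_i|z_k-x_i|$. We therefore apply Lemma \ref{selberg} to the $a+b$ points $x_i,z_k$. The exponent is $1$ for a pair $(x_i,x_j)$, it is $-1/2$ for a pair $(x_i,z_k)$, and for a pair $(z_k,z_l)$ it is the multiplicity of $z_k-z_l$ in $G$.

Let $S$ consist of $s$ of the roots and of the $z_k$ with $k\in T$. Put $t:=|T|$, and let $E(T)$ be the number of linear factors $z_k-z_l$ of $G$ with $k,l\in T$, counted with multiplicity. Then
\begin{equation}\label{deltaS}
\delta(S)=E(T)+t-1-\frac{s(t-1-s)}{2}.
\end{equation}
If $t=0$ this is $s(s+1)/2-1$, and if $t=1$ it is $s^2/2$. Both are positive when $|S|\geq 2$.

Suppose that $t=b$. Then $E(T)=\deg G$, which equals $2\gamma^2-2$ for odd $g$, $2\gamma^2-\gamma-2$ for even $g\geq 4$, and $0$ for $g=2$. In each case
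\[\deg G=\frac{a(b-1-a)}{2}-(b-1),\]
so $\delta(S)=0$ when $s=a$. Since $b-1\geq 2a$, the expression (\ref{deltaS}) is strictly decreasing for $0\leq s\leq a$. Hence $\delta(S)>0$ when $s<a$.

It remains to consider $2\leq t<b$. If $g=2$, the values of (\ref{deltaS}) for $s=0,1,2,3$ are $t-1$, $t/2$, $2$ and $5-t/2$, and they are positive. Let now $g\geq 3$. Write $t=p+\ell$, where $p$ counts the elements of $T$ in the four blocks. By convexity, the Vandermonde factors contribute at least $p^2/8-p/2$ to $E(T)$. Let $E'$ be the contribution of the other factors. Using $s(t-1-s)\leq (t-1)^2/4$, we obtain
\[8\,\delta(S)\geq 8E(T)-(t-1)(t-9)\geq (6-2\ell)p+(\ell-1)(9-\ell)+8E'.\]
For $\ell=0,1,2,3$ the right hand side is at least $6p-9$, $4p$, $2p+7$ and $12$, respectively. These are positive, because $t\geq 2$. Three cases are left.
\begin{itemize}
\item If $g$ is odd and $\ell=4$, then $E'\geq\gamma-1$, and so $8\delta(S)\geq 2(4\gamma-p)+7$.
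\item If $g$ is odd and $\ell=5$, then $E'=2\gamma-2$, and so $8\delta(S)\geq 4(4\gamma-p)$.
\item If $g$ is even and $\ell=4$, then $E'=\gamma-2$, and so $8\delta(S)\geq 2(4\gamma-p)-1$.
\end{itemize}
We always have $p\leq 4\gamma$, and in the last two cases $p<4\gamma$ because $t<b$. Thus $\delta(S)>0$ in all cases.
\end{proof}

For Theorem \ref{growth} we also need forms with many points. Let $M$ be a positive multiple of $8\gamma+4$, and set $b:=b_g+\gamma M$ and $\rho:=\gamma/(8\gamma+4)$. Divide the $\gamma M$ indices greater than $b_g$ into blocks $J_1,\dots,J_M$ of size $\gamma$, and define
\begin{equation}\label{phiM}
\phi_M:=\disc(f)^{\rho M}\,\Delta_{J_1}\cdots\Delta_{J_M}\,G\,\omega_b.
\end{equation}

\begin{prop}\label{l2M}
The form $\phi_M$ on $P_{a,b}$ is square-integrable.
\end{prop}

\begin{proof}
We apply Lemma \ref{selberg} again. Given a subset $S$ of the points, let $s$ be the number of roots in $S$, let $t_j$ be the number of points of $S$ indexed by $J_j$, and let $S_0$ be what remains of $S$ after removing the points indexed by the $J_j$. Denote by $\delta_0$ the function (\ref{deltaS}). Then
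\[\delta(S)=\delta_0(S_0)+\sum_{j=1}^M\eta(s,t_j),\qquad \eta(s,t):=\rho s(s-1)-\frac{t(s-1-t)}{2}.\]
We claim that $\eta(s,t)\geq 0$ for $0\leq s\leq a$ and $0\leq t\leq \gamma$. For $s=0$ we have $\eta(0,t)=t(t+1)/2$. For $1\leq s\leq 2\gamma+1$ we have $t(s-1-t)/2\leq (s-1)^2/8\leq \rho s(s-1)$. For $s=2\gamma+2$ we have $t(s-1-t)/2\leq\gamma(\gamma+1)/2=\rho s(s-1)$. The same inequalities show that $\eta(a,t)=0$ exactly when $t=\gamma$.

Let $|S|\geq 2$. If $S_0$ consists of all the $a+b_g$ original points, then $\delta(S)=\sum_j\eta(a,t_j)$. This is zero if $S$ is the set of all points, and positive otherwise. If $S_0$ is a proper subset of the original points and $|S_0|\geq 2$, then $\delta(S)\geq\delta_0(S_0)>0$ by the proof of Proposition \ref{l2}. If $|S_0|=1$, then $\delta_0(S_0)=0$, $s\leq 1$ and some $t_j$ is positive, so $\delta(S)\geq t_j^2/2>0$. If $S_0$ is empty, then $\delta(S)\geq -1+\sum_jt_j>0$.
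\end{proof}

\section{Proof of Theorem \ref{main}(a)}\label{proofa}

Fix $b\geq 2$ and $n\geq 2b$, and set $P:=P_{a,b}$. Its dimension $d=g-1+b$ is the codimension of $\mc{B}_{g,b}$. We label the first $2b$ markings by $1,\dots,b,1',\dots,b'$. By a \emph{matching} we mean a partition of these labels into pairs which contains $\{1,1'\}$ and $\{2,2'\}$. For a matching $\mu$, let $\mc{B}_{\mu}\subseteq \Hgn^{\circ}$ be the locus where the pairs of $\mu$ are exchanged by a non-hyperelliptic involution with a fixed point. Up to relabeling, it is the inverse image of $\mc{B}_{g,b}$.

Let $\pi$ be a permutation of $\{1,\dots,b\}$ fixing $1$ and $2$. It determines the matching $\mu(\pi)$ with pairs $\{k,\pi(k)'\}$. It also acts on $P$, by moving $(z_k,y_k)$ to position $\pi(k)$. We write $-\pi$ for the composition of this automorphism with the change of sign of all the $y_k$.

\begin{lemma}\label{glue}
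Let $\Omega\subseteq P$ be a relatively compact open subset in the classical topology, stable under sign changes. There is a holomorphic map $\Phi:\Omega\times\Omega\to\Hgn^{\circ}$, equivariant for $\{\pm1\}^{2b}$, such that
\[
\Phi^*[\mc{B}_{\mu(\pi)}]=
\begin{cases}
[\Gamma_{\pi}] & \text{if $g$ is odd,}\\
[\Gamma_{\pi}]+[\Gamma_{-\pi}] & \text{if $g$ is even,}
\end{cases}
\]
in $H^{2d}(\Omega\times\Omega)$, and such that $\Phi^*[\mc{B}_{\mu}]=0$ if $\mu$ is not of the form $\mu(\pi)$.
\end{lemma}

\begin{proof}
Let $\eps>0$ be small, depending on $\Omega$ and $n$. Given $u=(f;z;y)$ and $u'=(f';z';y')$ in $\Omega$, let $x_i$ and $x_i'$ be the roots of $f$ and $f'$. Let $C$ be the hyperelliptic curve
\[Y^2=\prod_{i=1}^a(X-\eps x_i)\prod_{i=1}^a(1-\eps x_i'X).\]
It has $a$ branch points near $0$ and $a$ branch points near $\infty$, so it is smooth of genus $g$. In the coordinates $X':=1/X$ and $Y':=Y/X^a$ it has the same equation, with $u$ and $u'$ interchanged. Using the principal branch of the square root, we mark the points
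\begin{align*}
p_k&:\quad X=\eps z_k, & Y&=\eps^{a/2}\,y_k\prod_i(1-\eps^2x_i'z_k)^{1/2},\\
p_k'&:\quad X'=\eps z_k', & Y'&=\eps^{a/2}\,y_k'\prod_i(1-\eps^2x_iz_k')^{1/2}.
\end{align*}
The remaining $n-2b$ markings are placed over $X=2,3,\dots$, on the sheet where $Y$ is close to $X^{a/2}$. This defines an equivariant map $\Phi$. It is compatible with forgetting the last $n-2b$ points, so we may assume that $n=2b$.

Suppose that an involution $\sigma$ of $C$ exchanges the pairs of $\mu$. The induced automorphism of $\P^1$ exchanges $0$ with $\infty$ and $\eps$ with $1/\eps$, so it is $X\mapsto 1/X$. Hence $\sigma^*X'=X$, and comparing divisors we get $\sigma^*Y'=\zeta Y$ for a constant $\zeta$. The condition $\sigma^2=1$ gives $\zeta=\pm1$. The map $X\mapsto 1/X$ exchanges the inside and the outside of the unit circle. Looking at the branch points and at the marked points, we conclude that $\mu=\mu(\pi)$ for some $\pi$, and that
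\[f'=f,\qquad z'_{\pi(k)}=z_k,\qquad y'_{\pi(k)}=\zeta y_k.\]
In other words, $(u,u')\in\Gamma_{\zeta\pi}$. Conversely, on $\Gamma_{\zeta\pi}$ the formulas $\sigma^*X'=X$ and $\sigma^*Y'=\zeta Y$ define an involution which exchanges the pairs of $\mu(\pi)$.

The fixed points of $\sigma$ lie over $X=\pm1$. The points over $1$ are fixed if and only if $\zeta=1$, and those over $-1$ are fixed if and only if $\zeta=(-1)^a$. Therefore, as a set, $\Phi^{-1}(\mc{B}_{\mu(\pi)})$ is $\Gamma_{\pi}$ for odd $g$, and the disjoint union of $\Gamma_{\pi}$ and $\Gamma_{-\pi}$ for even $g$. For the other matchings the inverse image is empty.

To determine the multiplicities, let $\eps$ vary in a small complex disc $D$ around the chosen value. We obtain a holomorphic map $\Omega\times\Omega\times D\to \mc{H}^{\circ}_{g,2b}$. By Lemma \ref{model}, the source and the target are manifolds of the same dimension $2d+1$. The map is locally injective. Indeed, the cross-ratio of the images of $p_1,p_2,p_1',p_2'$ in $\P^1$ determines $\eps^2$, and the pointed curve then determines $f,f',z,z'$, hence also the $y_k$ and $y_k'$ up to sign. It follows that the map is a local biholomorphism. The pullback of the cycle $\mc{B}_{\mu(\pi)}$ is thus reduced, and by the above it is the product of $D$ with the graph or graphs just found. Restricting to one value of $\eps$ gives the result.
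\end{proof}

\begin{prop}\label{functional}
Assume that $g$ is odd or that $b$ is even. Let $\phi$ and $\phi'$ be odd square-integrable holomorphic $d$-forms on $P$. There is a linear functional $L_{\phi,\phi'}$ on $H^{2d}(\Hgn^{\circ},\C)$, odd for $\{\pm1\}^{2b}$, such that
\[L_{\phi,\phi'}([\mc{B}_{\mu(\pi)}])=\int_P\phi\wedge\pi^*\cl{\phi'},\]
and such that $L_{\phi,\phi'}([\mc{B}_{\mu}])=0$ if $\mu$ is not of the form $\mu(\pi)$.
\end{prop}

\begin{proof}
Choose $\kappa,\kappa'\in H_d(P,\C)$ as in Lemma \ref{inner}, and choose $\Omega$ so large that both come from $H_d(\Omega,\C)$. After projecting, we may take them to be odd classes of $\Omega$. Consider the functional $\beta\mapsto\langle\Phi^*\beta,\kappa\times\cl{\kappa'}\rangle$. When $g$ is even, $b$ is even, and so $(-\pi)^*\phi'=(-1)^b\pi^*\phi'=\pi^*\phi'$. By Lemmas \ref{inner} and \ref{glue}, the functional has the required values after division by $\pm1$ if $g$ is odd, and by $\pm 2$ if $g$ is even.
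\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take $b=b_g$, which is even when $g$ is even, and $\phi=G\,\omega_b$. This form is odd and non-zero, and it is square-integrable by Proposition \ref{l2}. By Proposition \ref{functional},
\[L_{\phi,\phi}([\mc{B}_{\mu(\mathrm{id})}])=\int_P\phi\wedge\cl{\phi}\neq 0.\]
Thus the pullback of $[\mc{B}_{g,b_g}]$ to $\Hgn$ is non-zero, even after restriction to $\Hgn^{\circ}$. Its codimension $g-1+b_g$ is at least two, so by (\ref{taut}) it is not tautological.
\end{proof}

For $g=2$ the same argument recovers the class of Graber and Pandharipande on $\mc{M}_{2,20}$.

\section{Proof of Theorem \ref{main}(b)}\label{proofb}

Instead of fibering $\Hgn$ over $\Hg$, we fiber it over the moduli space of the images of the marked points in $\P^1$. This projection also appears in the computation of the Kodaira dimension in \cite{BM}. Its fibers are open subsets of intersections of diagonal quadrics, which Terasoma \cite{Terasoma} described as quotients of powers of a curve.

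\begin{prop}\label{wall}
Let $m$ be even, with $2\leq m\leq 4g+4$. Then $\PH^{\bullet}(\mc{H}^{\circ}_{g,m})^{\odd}=0$.
\end{prop}

\begin{proof}
Put $r:=2g+2$. Assume first that $m=2$. Normalizing as in Lemma \ref{model}, with $x(p_1)=0$ and $x(p_2)=\infty$, we identify the coarse space of $\mc{H}^{\circ}_{g,2}$ with an open subset of the weighted projective space with coordinates $c_1,\dots,c_{r-1},y_1$. Its pure cohomology is generated by the hyperplane class, which is invariant under $y_1\mapsto -y_1$. The odd part is therefore zero.

Let now $m\geq 4$. By Lemma \ref{model}, it suffices to show that $\PH^{\bullet}(P_{r,m-1})^{\odd}=0$. Let $Q$ be the quotient of $P_{r,m-1}$ by the subgroup of $\{\pm1\}^{m-1}$ consisting of the elements with product $1$. It parametrizes triples $(f;z;w)$ such that $w^2=\prod_kf(z_k)$, and the odd cohomology of $P_{r,m-1}$ is the part of $H^{\bullet}(Q)$ which is anti-invariant under $w\mapsto -w$.

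Let $Z$ be the variety of tuples $(z_1,\dots,z_{m-1})$ of distinct points of $\C$ with $z_1=0$ and $z_2=1$. Let $\mc{D}\to Z$ be the smooth projective family of curves with affine equation
\[v^2=\prod_{k=1}^{m-1}(x-z_k).\]
Its fibers have genus $h=m/2-1$, and we denote by $\W$ the local system formed by their first cohomology groups. In the fibered power $\mc{D}^r$, let $U$ be the open subset of tuples $(x_i,v_i)_{1\leq i\leq r}$ such that the $x_i$ are finite and distinct and the $v_i$ are non-zero. Since $r$ is even, the formulas
\[f=\prod_i(x-x_i),\qquad w=\prod_iv_i\]
define a morphism $U\to Q$. It is the quotient by the group generated by $S_r$ and by the changes of an even number of signs of the $v_i$. Hence
\[H^{\bullet}(P_{r,m-1})^{\odd}\cong \big(H^{\bullet}(U)^{\odd}\big)^{S_r}\]
as mixed Hodge structures. By Lemma \ref{gysin}, it is enough to prove that every odd $S_r$-invariant class on $\mc{D}^r$ restricts to zero on $U$.

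As in Lemma \ref{leray}(a), and taking into account the signs in the K\"unneth formula, these classes form the group $H^{\bullet-r}(Z,\bigwedge^r\W)$. Let $\theta\in H^2(\mc{D}^2)^{\odd}=H^0(Z,\W^{\otimes 2})$ be half the difference between the class of the diagonal and the class of the graph of $v\mapsto -v$. On each fiber it is the bivector dual to the intersection form. The assumption $m\leq 4g+4$ means that $r-2\geq h-1$. By the hard Lefschetz theorem for an exterior algebra, the map
\[\theta\wedge{-}:\textstyle\bigwedge^{r-2}\W\to\bigwedge^r\W\]
is then surjective. It comes from a map of representations of $\operatorname{Sp}_{2h}$, so it has a section, and it remains surjective on cohomology. Thus every odd $S_r$-invariant class on $\mc{D}^r$ is a sum of multiples of the classes $\pr_{ij}^*\theta$. The class $\pr_{ij}^*\theta$ is supported on the locus $x_i=x_j$, which does not meet $U$.
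\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We first show, by induction on $m\leq 4g+5$, that the ring $\PH^{\bullet}(\mc{C}^m)$ is generated by divisor classes. For $m=0$ it equals $\Q$, because the coarse space of $\Hg$ is a finite quotient of an open subset of an affine space. For $m>0$, by Lemma \ref{leray} and the inductive hypothesis, we only need to consider an odd pure class $\alpha$, and we may assume that $m$ is even.

By Proposition \ref{wall}, $\alpha$ vanishes on $\mc{H}^{\circ}_{g,m}$. By Lemma \ref{gysin}, it is a sum of Gysin images of pure classes on the following smooth divisors: those where two points coincide, those where two points are conjugate, and those where a point is a Weierstrass point. A divisor of the first two kinds is a section of a projection $\mc{C}^m\to\mc{C}^{m-1}$. Its Gysin image consists of products of its class with classes pulled back from $\mc{C}^{m-1}$, and so lies in the subring generated by divisors. That subring is stable under $\{\pm1\}^m$. A divisor of the third kind is fixed pointwise by one factor of $\{\pm1\}^m$, so its Gysin image has zero odd part. Projecting to the odd part, we see that $\alpha$ is a polynomial in divisor classes. This completes the induction.

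Now suppose that $n\leq 4g+5$ or $j\leq 4g+5$. In degree $j$, the decomposition of Lemma \ref{leray}(b) involves only subsets $I$ with $|I|\leq 4g+5$. Hence $\PH^j(\mc{C}^n)$ consists of polynomials in divisor classes, and by Lemma \ref{gysin} so does $\PH^j(\Hgn)$. Every divisor class on $\Hgn$ is a rational linear combination of the $\psi_k$, by \cite[Theorem 1.1(a)]{Scavia}.
\end{proof}

\section{Proof of Theorem \ref{growth}}\label{proofgrowth}

We write $S^{\lambda}$ for the irreducible representation of a symmetric group attached to a partition $\lambda$, and $(q^M)$ for the partition with $M$ rows of length $q$. The facts from representation theory used in this section may be found in \cite[Lectures 4, 6, 17 and Appendix A]{FH}.

\begin{prop}\label{rectangle}
Let $M$ be a positive multiple of $8\gamma+4$, let $b=b_g+\gamma M$, and let $I\subseteq\{1,\dots,n\}$ have $2b$ elements. The $\chi_I$-eigenspace of $\Alg^{g-1+b}(\Hgn^{\circ})$ has dimension at least $\dim S^{((2\gamma)^M)}$.
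\end{prop}

\begin{proof}
We may assume that $I$ consists of the first $2b$ markings, and we use the notation of Section \ref{proofa}. Set $e:=\gamma M$. We consider only those matchings which contain $\{k,k'\}$ for all $k\leq b_g$. They are permuted by the group $S_{2e}$ of permutations of the remaining labels in $I$. Let $\beta_{\mu}$ be the projection of $[\mc{B}_{\mu}]$ to the $\chi_I$-eigenspace, which is an algebraic class. Let $A$ be the complex span of the $\beta_{\mu}$; it is a representation of $S_{2e}$. The class $[\mc{B}_{\mu}]$ is invariant under the last $n-2b$ factors of $\{\pm1\}^n$, so the functionals of Proposition \ref{functional} take the same value on $\beta_{\mu}$ and on $[\mc{B}_{\mu}]$. That proposition applies, because $b$ and $b_g$ have the same parity.

Let $F$ be the span of the translates of the form $\phi_M$ of (\ref{phiM}) under the group $S_e$ which permutes the last $e$ points. By Proposition \ref{l2M}, it consists of odd square-integrable forms. The translates of $\Delta_{J_1}\cdots\Delta_{J_M}$ span the Specht module with $M$ columns of length $\gamma$, and $S_e$ acts on $\omega_b$ by the sign character. Therefore $F\cong S^{(\gamma^M)}$, and $\phi_M$ is invariant under the permutations preserving each block $J_j$.

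To $\beta\in A$ we attach the function $\Psi(\beta):(\phi,\phi')\mapsto L_{\phi,\phi'}(\beta)$ on $F\times F$. The values of $\Psi$ on the generators $\beta_{\mu}$ are given by Proposition \ref{functional}. They show that each $\Psi(\beta)$ is sesquilinear, and that $\Psi$ is an $S_e\times S_e$-equivariant map
\[\Psi:A\to F^{\vee}\boxtimes\cl{F}^{\vee}\cong S^{(\gamma^M)}\boxtimes S^{(\gamma^M)}.\]

Let $\beta$ be the sum of the $\beta_{\mu}$ over the matchings for which each set $J_j\cup J_j'$ is a union of pairs. Among these, the matchings of the form $\mu(\pi)$ are those for which $\pi$ preserves every $J_j$. Hence
\[\Psi(\beta)(\phi_M,\phi_M)=(\gamma!)^M\int_P\phi_M\wedge\cl{\phi_M}\neq 0.\]
It follows that the $S_{2e}$-submodule of $A$ generated by $\beta$ has an irreducible summand $S^{\lambda}$ on which $\Psi$ is not zero.

The vector $\beta$ is invariant under the Young subgroup $(S_{2\gamma})^M$ preserving the sets $J_j\cup J_j'$. By Young's rule, $\lambda$ has at most $M$ rows. On the other hand, the restriction of $S^{\lambda}$ to $S_e\times S_e$ contains $S^{(\gamma^M)}\boxtimes S^{(\gamma^M)}$. By the Littlewood--Richardson rule, the rows of $\lambda$ have length at most $2\gamma$. Since $|\lambda|=2\gamma M$, we conclude that $\lambda=((2\gamma)^M)$.
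\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
In this proof $c_1,c_2,\dots$ denote positive constants depending only on $g$, and $n$ is large.

We start with the lower bound. Choose a multiple $M$ of $8\gamma+4$ such that $m:=2b_g+2\gamma M$ is within $c_1$ of $2\gamma n/(2\gamma+1)$. By the hook length formula and Stirling's formula,
\[\dim S^{((2\gamma)^M)}=(2\gamma M)!\prod_{i=0}^{2\gamma-1}\frac{i!}{(M+i)!}\geq n^{-c_2}(2\gamma)^m.\]
Taking closures of cycles, we see that $\Alg^{\bullet}(\Hgn)$ surjects onto $\Alg^{\bullet}(\Hgn^{\circ})$. The eigenspaces of distinct characters $\chi_I$ are independent, so Proposition \ref{rectangle} gives
\[\dim\Alg^{\bullet}(\Hgn)\geq n^{-c_2}\binom{n}{m}(2\gamma)^m\geq n^{-c_3}(2\gamma+1)^n.\]
For the last inequality, note that $\binom{n}{m}(2\gamma)^m$ is within a constant factor of the largest term in the binomial expansion of $(2\gamma+1)^n$.

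We turn to the upper bound. Let $\V_{[m]}\subseteq\V^{\otimes m}$ be the local system of tensors all of whose contractions vanish. By Weyl's construction, $\V^{\otimes m}$ is the sum of $\V_{[m]}$ and of the images of $\V^{\otimes(m-2)}$ under the insertions of the symplectic bivector. Moreover,
\[\V_{[m]}=\bigoplus_{\lambda}\V_{\lambda}\otimes S^{\lambda},\]
where $\lambda$ runs over the partitions of $m$ with at most $g$ rows, and $\V_{\lambda}$ is the corresponding irreducible symplectic local system. The Weyl dimension formula bounds the rank of $\V_{\lambda}$ by a polynomial in $m$. Schur--Weyl duality for $(\C^g)^{\otimes m}$ gives $\sum_{\lambda}\dim S^{\lambda}\leq g^m$. The stack $\Hg$ has a finite \'etale cover with the homotopy type of a finite complex, so the total dimension of the cohomology of a local system on $\Hg$ is at most $c_4$ times its rank. Hence
\[\dim H^{\bullet}(\Hg,\V_{[m]})\leq n^{c_5}g^m\qquad (0\leq m\leq n).\]

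As in the proof of Proposition \ref{wall}, inserting the symplectic bivector amounts to multiplying by a divisor class. By Lemma \ref{leray}, the groups $\pr_I^*H^{\bullet}(\Hg,\V_{[|I|]})$ therefore generate $H^{\bullet}(\mc{C}^n)$ as a module over the ring generated by divisor classes. By \cite[Theorem 1.1(a)]{Scavia} and (\ref{taut}), the image of this ring in $H^{\bullet}(\Hgn)$ has dimension at most $n+1$. By Lemma \ref{gysin}, $\PH^{\bullet}(\Hgn)$ is contained in the image of $H^{\bullet}(\mc{C}^n)$. We conclude that
\[\dim \PH^{\bullet}(\Hgn)\leq (n+1)\,n^{c_5}\sum_{m=0}^n\binom{n}{m}g^m\leq n^{c_6}(g+1)^n.\qedhere\]
\end{proof}

\end{document}
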